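# Effective Field Theories for the Casimir Effect in QED at Arbitrary Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate radiative corrections to the Casimir free energy of two conducting plates in QED for any ratio of the temperature $T$ to the electron mass $m$. At large separation $L$ the system reduces to a three-dimensional theory with a screened electric field and an unscreened magnetic field. We determine its surface couplings in closed form and obtain the free energy through relative order $e^3$ across the screening crossover. The magnetic field sees each plate displaced by $(3\alpha/64m)\tanh(m/2T)$, and we find the $\alpha^2\log\alpha$ correction to this length. For $T\ll m$ we obtain the complete three-loop term of order $\alpha^2/m^2$ for all $LT$. At $T=0$ the complete $\alpha^2/m^4$ term has the opposite sign to its Euler–Heisenberg part.

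---

Two neutral conducting plates attract because they restrict the fluctuations of the electromagnetic field [1,2]. For free photons the energy per unit area is $-\pi^2/720L^3$. Bordag, Robaschik and Wieczorek [3] included the electron field, taking the plates to be infinitely thin, perfectly conducting and transparent to electrons. For $mL\gg1$ they found the correction $\pi^2\alpha/2560mL^4$, which amounts to increasing $L$ by $3\alpha/32m$. The calculation has been extended to a sphere [4] and to penetrable mirrors [5].

The effective field theory of this problem was developed in several steps. Kong and Ravndal [6] evaluated the contribution of the Euler–Heisenberg interaction, which is of order $\alpha^2/m^4L^7$. Ravndal and Thomassen [7] and Melnikov [8] recovered the result of Ref. [3] from effective Lagrangians. Aghababaie and Burgess [9] then showed by explicit matching that the responsible operator is the local surface term of Ref. [7].

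The two-loop calculation at finite temperature is due to Robaschik, Scharnhorst and Wieczorek [10]. Andersen [11] rederived its limits from effective field theory and showed that the system is dimensionally reduced for $LT\gg1$. The interaction part of the free energy is then

$$
\mathcal F=-\frac{\zeta(3)T}{8\pi L^2}\left[1-\frac{3\alpha}{16mL}\right].\tag{1}
$$

This result assumes $T\ll m$ and leaves out thermal electron–positron pairs. Mobile charges are known to screen the static electric fluctuations, which removes half of the leading term [12]. Screened Casimir forces have been studied for a pair plasma with a local permittivity [13] and for nonrelativistic plasmas in the Gaussian approximation [14]. Those calculations do not contain the surface operators that produce the radiative correction.

In this paper we remove the restriction $T\ll m$ and go beyond first order in $\alpha=e^2/4\pi$, within the model of Ref. [3]. Our main result is that, for $LT\gg1$ and any $m/T$,

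$$
\begin{aligned}
\mathcal F={}&-\frac{\zeta(3)T}{16\pi L_B^2}
-\frac{T}{16\pi L_E^2}\Big[\mathrm{Li}_3(e^{-2m_DL_E})+2m_DL_E\,\mathrm{Li}_2(e^{-2m_DL_E})\Big]\\
&+\frac{\lambda T}{128\pi^2L}\,\Phi(m_DL),
\end{aligned}\tag{2}
$$

where $L_{B,E}=L+2\delta_{B,E}$ and

$$
\delta_B=\frac{3\alpha}{64m}\tanh\frac{m}{2T},\qquad
\delta_E=\delta_B-\frac{\alpha}{128T}\,\mathrm{sech}^2\frac{m}{2T}.\tag{3}
$$

Here $m_D$ is the exact screening mass of the bulk plasma, and $\lambda$ and $\Phi$ are given in Eqs. (21) and (26). At fixed $m/T$ and $m_DL\sim1$, the corrections due to $\delta_B$, $\delta_E$ and $\lambda$ are of relative order $e^3$. The omitted terms are of order $e^5$, up to logarithms. We first derive the order-$\alpha$ free energy for arbitrary $L$, $T$ and $m$, then treat low temperature at three loops, and finally derive Eq. (2).

We use the imaginary-time formalism at zero chemical potential. The plates lie at $z=0$ and $z=L$, and the heat bath fills all of space. The symbol $\mathcal F$ denotes the free energy per unit area minus its value at $L=\infty$, so blackbody and single-plate terms do not appear.

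The boundary conditions are $F_{ab}=0$ on the plates, with $a,b\in\{0,1,2\}$. Following Refs. [3,4,7], we impose them by integrating over a conserved surface current $j_a$ on each plate:

$$
Z=Z_{\rm QED}\int\mathcal Dj\,\Big\langle\exp\Big(i\sum_{\rm plates}\int d^3x\,j_aA_a\Big)\Big\rangle .
$$

The average is taken in thermal QED without plates, and we expand it in cumulants. The odd cumulants vanish by charge conjugation. The fourth is the light-by-light amplitude, which is of order $\alpha^2$. The second is the full photon propagator $D_{\mu\nu}$.

Let the photon momentum be $K=(\omega_n,k,0,p)$, with $\omega_n=2\pi nT$ and $\gamma^2=\omega_n^2+k^2$. A conserved surface current has two polarizations,

$$
\epsilon^B=(0,0,1,0),\qquad \epsilon^E=(k,-\omega_n,0,0)/\gamma .
$$

Both are orthogonal to $K$, so the gauge parameter drops out. The reflection $x_2\to-x_2$ prevents them from mixing. For $s=B,E$ define

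$$
G_s(z)=\int\frac{dp}{2\pi}\,e^{ipz}\,\epsilon^s_\mu D_{\mu\nu}(K)\,\epsilon^s_\nu .\tag{4}
$$

For each mode, the quadratic form in the two currents has diagonal entries $G_s(0)$ and off-diagonal entries $G_s(L)$. Its determinant gives

$$
\mathcal F_{\rm G}=\frac T2\sum_{n,s}\int\frac{d^2k}{(2\pi)^2}\,\log\left[1-\frac{G_s(L)^2}{G_s(0)^2}\right].\tag{5}
$$

The normalization of the photon field cancels in this expression.

The one-loop self-energy is

$$
\Pi_{\mu\nu}(K)=4e^2T\sum_r\int\frac{d^3\ell}{(2\pi)^3}\,
\frac{P_\mu P'_\nu+P_\nu P'_\mu-\delta_{\mu\nu}(P\cdot P'+m^2)}{(P^2+m^2)(P'^2+m^2)},\tag{6}
$$

where $P=(\nu_r,\boldsymbol\ell)$, $P'=P+K$ and $\nu_r=(2r+1)\pi T$. Dimensional regularization and charge renormalization are understood. Let $\Pi_s=\epsilon^s_\mu\Pi_{\mu\nu}\epsilon^s_\nu$. Set $m_s=m_D$ for the mode with $n=0$ and $s=E$, and $m_s=0$ for all other modes. With $\kappa^2=\gamma^2+m_s^2$, we have to first order

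$$
G_s(z)=\frac{e^{-\kappa|z|}}{2\kappa}+R_s(z),\qquad
R_s(z)=-\int\frac{dp}{2\pi}\,e^{ipz}\,\frac{\Pi_s-m_s^2}{(p^2+\kappa^2)^2}.\tag{7}
$$

Substitution in Eq. (5) yields

$$
\mathcal F=\frac T2\sum_{n,s}\int\frac{d^2k}{(2\pi)^2}\left\{\log(1-e^{-2\kappa L})+4\kappa\,\frac{R_s(0)-e^{\kappa L}R_s(L)}{e^{2\kappa L}-1}\right\}.\tag{8}
$$

This holds at any fixed $L$, $T$ and $m$, with an error of order $\alpha^2$ up to logarithms. At $T=0$ it reduces to the two-loop formula of Refs. [3,4]. At $T>0$ the mass $m_D$ must be kept in $\kappa$, since a strict two-loop expansion contains the infrared divergent integral $m_D^2\int d^2k/k^2$.

We now take $T\ll m$ and $mL\gg1$, with $LT$ arbitrary, and drop terms that are exponentially small in $m/T$ or $mL$. In particular, we neglect $m_DL$. The self-energy then has its vacuum form,

$$
\Pi_s=-\frac{2\alpha}{\pi}K^2\int_0^1dx\,c\,\log(1+cK^2/m^2),\qquad c\equiv x(1-x).
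$$

Using $K^{-2}\log(1+cK^2/m^2)=\int_{m^2/c}^\infty dt/[t(t+K^2)]$, we find for both polarizations

$$
R(z)=\frac{2\alpha}{\pi}\int_0^1dx\,c\int_{m^2/c}^\infty\frac{dt}{t}\,\frac{e^{-\sqrt{t+\gamma^2}\,|z|}}{2\sqrt{t+\gamma^2}} .\tag{9}
$$

Thus $R(L)=O(e^{-2mL})$, while $R(0)=\delta-\delta'\gamma^2+O(\alpha\gamma^4/m^5)$. The integrals $\int_0^1c^{3/2}dx=3\pi/128$ and $\int_0^1c^{5/2}dx=5\pi/1024$ give

$$
\delta=\frac{3\alpha}{64m},\qquad \delta'=\frac{5\alpha}{3072m^3}.\tag{10}
$$

The ratio $G_s(L)/G_s(0)$ is therefore $e^{-\gamma L}/(1+u)$, where $u=2\gamma R(0)$. With $N=1/(e^{2\gamma L}-1)$, Eq. (5) becomes

$$
\mathcal F_{\rm G}=T\sum_n\int\frac{d^2k}{(2\pi)^2}\Big[\log(1-e^{-2\gamma L})+2uN-u^2(3N+2N^2)+\dots\Big].\tag{11}
$$

The term linear in $\delta$ reproduces the result of Ref. [3] at $T=0$ and Eq. (1) at $LT\gg1$.

At order $\alpha^2$ there are also corrections to $R(0)$ and a light-by-light contribution. The effective theory tells us which powers of $1/m$ they can affect. Integrating out the electron produces local operators in the bulk and on the plates [7,9]. Operators that vanish by Maxwell's equations or by the boundary conditions can be removed by shifts of $A_\mu$ and $j_a$, at the cost of redefining the other coefficients. Because $j_a$ is kept as an integration variable, the shifts need not preserve the constraint.

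The first surviving bulk operator is the Euler–Heisenberg term, with a coefficient of order $\alpha^2/m^4$. The surviving surface operators are built from $F_{3a}$ on the two faces of a plate and from tangential derivatives. Charge conjugation requires an even number of fields, and invariance under $x_a\to-x_a$ then requires an even number of derivatives. Every surface operator therefore has even dimension, and its coefficient is an *odd* power of $1/m$.

It follows that, at order $\alpha^2$, even powers of $1/m$ have only two sources. One is a single bulk four-photon operator. The other is a pair of order-$\alpha$ surface operators, which is the $u^2$ term of Eq. (11). Only the latter contributes at order $1/m^2$. The complete three-loop term of this order is thus, for every $LT$,

$$
\mathcal F\big|_{\alpha^2/m^2}=-\frac{9\alpha^2}{1024m^2}\,T\sum_n\int\frac{d^2k}{(2\pi)^2}\,\gamma^2(3N+2N^2).\tag{12}
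$$

Writing $3N+2N^2=\sum_{l\ge1}(2l+1)e^{-2l\gamma L}$ and integrating term by term, we obtain

$$
\mathcal F\big|_{\alpha^2/m^2}=
\begin{cases}
-\dfrac{27\,[2\zeta(4)+\zeta(5)]\,\alpha^2}{8192\,\pi^2m^2L^5}, & T=0,\\[3mm]
-\dfrac{27\,[2\zeta(3)+\zeta(4)]\,\alpha^2T}{16384\,\pi m^2L^4}, & LT\gg1.
\end{cases}\tag{13}
$$

In each bracket the first term comes from the replacement $L\to L+2\delta$ in the free result. The second term cannot be absorbed into the separation. It arises because the dressed plate transmits photons, with amplitude $u/(1+u)$.

At order $\alpha^2/m^4$ both sources contribute. The relevant part of $-u^2$ is $8\delta\delta'\gamma^4$, which at $T=0$ gives $45\,\delta\delta'\,[2\zeta(6)+\zeta(7)]/2\pi^2L^7$. The Euler–Heisenberg contribution is $-11\pi^4\alpha^2/(2^73^55^3m^4L^7)$ [6]. Their sum is

$$
\mathcal F\big|_{\alpha^2/m^4}=\left[\frac{225\,[2\zeta(6)+\zeta(7)]}{2^{17}\pi^2}-\frac{11\pi^4}{2^73^55^3}\right]\frac{\alpha^2}{m^4L^7}.\tag{14}
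$$

The bracket is approximately $(5.29-2.76)\times10^{-4}$, so the surface contribution reverses the sign of this term.

We turn to $LT\gg1$, with $m/T$ arbitrary. The nonstatic photon modes have masses of at least $2\pi T$, and the fermion modes have masses $M_r=(m^2+\nu_r^2)^{1/2}\ge\pi T$. Their exchange between the plates is exponentially suppressed, and they can be integrated out [15]. The remaining fields are $\phi\simeq A_0/\sqrt T$ and a three-dimensional gauge field, together with the static surface charge $\sigma$ and current $\mathbf j$. The action is

$$
\begin{aligned}
S={}&\int d^3x\left[\frac12(1+\eta\phi^2)\mathbf B^2+\frac12(\nabla\phi)^2+\frac12m_D^2\phi^2+\frac{\lambda}{24}\phi^4\right]\\
&+\sum_{\rm plates}\int d^2x\left[i\,\mathbf j\cdot\mathbf A+i\sigma\phi+\frac12\delta_B\,\mathbf j^2+\frac12\delta_E\,\sigma^2\right]+\dots
\end{aligned}\tag{15}
$$

The dots include a mass counterterm that keeps $m_D$ equal to the exact screening mass. Gauge invariance forbids a mass for $\mathbf A$. Charge conjugation and Euclidean time reflection make $S$ separately even in $(\phi,\sigma)$ and in $(\mathbf A,\mathbf j)$.

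To determine $\delta_B$ and $\delta_E$ we need the static self-energies at all spatial momenta $q$. We combine the denominators of Eq. (6) into $(\ell^2+\Delta)^2$, with $\Delta=M_r^2+cq^2$. After the shift of $\boldsymbol\ell$, the numerators of $\Pi_{ij}$ and $\Pi_{00}$ are

$$
2\ell_i\ell_j-2c\,q_iq_j-\delta_{ij}(\ell^2+M_r^2-cq^2)
\quad\text{and}\quad
2\nu_r^2-\ell^2-M_r^2+cq^2 .
$$

The regularized integrals of $1$ and $\ell^2$ over this denominator are $1/8\pi\sqrt\Delta$ and $-3\Delta/8\pi\sqrt\Delta$. Hence

$$
\Pi_B(q)=\frac{e^2T}{\pi}\sum_r\int_0^1dx\,\frac{cq^2}{\sqrt\Delta},\qquad
\Pi_E(q)=\frac{e^2T}{\pi}\sum_r\int_0^1dx\,\frac{\nu_r^2+M_r^2+2cq^2}{\sqrt\Delta}.\tag{16}
$$

Let $\tilde\Pi_s$ be $\Pi_s$ with its Taylor terms of order $q^0$ and $q^2$ removed. The sums for $\tilde\Pi_s$ converge. Only the removed terms need the regulator, and they fix the mass and the field normalization.

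Separating the pole of the static propagator gives

$$
\frac1{q^2+\Pi_s(q)}=\frac{Z_s}{q^2+m_s^2}-\frac{\tilde\Pi_s(q)}{q^4}+O(\alpha^2),\tag{17}
$$

where $Z_s=1+O(\alpha)$ and the remainder is regular at the pole. The second term is analytic for $q^2>-4M_0^2$. Its contribution to $G_s(L)$ is therefore $O(e^{-2M_0L})$, and its contribution to $G_s(0)$ is a power series in $k^2/M_0^2$. Keeping the first term of that series, we find

$$
\frac{G_s(L)}{G_s(0)}=\frac{e^{-\kappa L}}{1+2\kappa\delta_s},\qquad
\delta_s=-\int\frac{dp}{2\pi}\,\frac{\tilde\Pi_s(p)}{p^4}.\tag{18}
$$

The quadratic part of Eq. (15) gives the same ratio, so Eq. (18) is the matching condition.

With $\Delta=M^2+cp^2$, the two integrals required are

$$
\begin{aligned}
\int\frac{dp}{2\pi p^2}\left[\frac1{\sqrt\Delta}-\frac1M\right]&=-\frac{c^{1/2}}{\pi M^2},\\
\int\frac{dp}{2\pi p^4}\left[\frac1{\sqrt\Delta}-\frac1M+\frac{cp^2}{2M^3}\right]&=\frac{2c^{3/2}}{3\pi M^4}.
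\end{aligned}\tag{19}
$$

Each integrand has a fixed sign, so the sums and integrals may be interchanged. Every term of $\delta_s$ is then proportional to $\int_0^1c^{3/2}dx$. Using $\nu_r^2=M_r^2-m^2$, we get

$$
\delta_B=\frac{3\alpha}{32}\,T\sum_r\frac1{M_r^2},\qquad
\delta_E=\frac{\alpha}{16}\,T\sum_r\left[\frac1{M_r^2}+\frac{m^2}{M_r^4}\right].\tag{20}
$$

The sum $T\sum_rM_r^{-2}=\tanh(m/2T)/2m$ and its derivative with respect to $m$ now give Eq. (3).

As $T\to0$, both lengths tend to $3\alpha/64m$, as Lorentz invariance and Eq. (10) require. As $m\to0$ they remain finite and differ from each other: $\delta_B=3\alpha/128T$ and $\delta_E=\alpha/64T$.

A further check comes from the response of a nonrelativistic Boltzmann gas of spin-$\frac12$ particles,

$$
\Pi_E=m_D^2f,\qquad \Pi_B=m_D^2\left[\frac Tm(1-f)-\frac{q^2f}{4m^2}\right],\qquad f=\int_0^1dx\,e^{-cq^2/2mT},
$$

where $m_D^2=(4e^2/T)(mT/2\pi)^{3/2}e^{-m/T}$. Inserted in Eq. (18), these functions contribute $-(3\alpha/32m)e^{-m/T}$ to $\delta_B$ and $-(\alpha/32T)e^{-m/T}$ to $\delta_E$. These are the leading thermal corrections in Eq. (3).

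The bulk couplings follow from the fact that a constant $\phi$ shifts $\nu_r$ by $e\sqrt T\phi$. The potential is therefore $-P(\mu)/T$ at $\mu=ie\sqrt T\phi$, where $P(\mu)$ is the pressure of the free electron–positron gas. In terms of $n_F=1/(e^{\sqrt{\ell^2+m^2}/T}+1)$, its derivatives give at leading order

$$
\begin{aligned}
m_D^2&=\frac{4e^2}{T}\int\frac{d^3\ell}{(2\pi)^3}\,n_F(1-n_F),\\
\lambda&=-\frac{4e^4}{T^2}\int\frac{d^3\ell}{(2\pi)^3}\,n_F(1-n_F)(1-6n_F+6n_F^2).
\end{aligned}\tag{21}
$$

For $m=0$ these are the familiar values $e^2T^2/3$ and $-2e^4T/\pi^2$. Making the same shift in $\Pi_B/q^2|_{q=0}=(e^2T/6\pi)\sum_rM_r^{-1}$ and expanding to second order, we obtain

$$
\eta=\frac{e^4T^2}{12\pi}\sum_r\frac{2\nu_r^2-m^2}{M_r^5}.\tag{22}
$$

We next identify the operators needed at relative order $e^3$. The field $\phi$ has dimension $1/2$, while $\mathbf B$, $\sigma$ and $\mathbf j$ have dimension $3/2$. An operator of dimension $d$ with $n$ fields is first generated at order $e^n$. Its relative effect is $e^n(LT)^{3-d}$ in the bulk and $e^n(LT)^{2-d}$ on a plate. Quadratic bulk operators with higher derivatives are already accounted for by Eq. (17). Surface operators that vanish by the boundary conditions are removed by shifts of $\sigma$ and $\mathbf j$.

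For $L\sim1/m_D\sim1/eT$, the operators $\mathbf j^2$, $\sigma^2$ and $\phi^4$ all enter at order $e^3$. The next contributions are of order $e^5$. They come from $\phi^2\mathbf B^2$, from $\phi^2(\nabla\phi)^2$, from surface terms with two more derivatives, and from corrections to $\delta_s$ and $\lambda$. The operator $\phi^6$ and all double insertions start at order $e^6$. At larger $L$ the electric terms decay exponentially and the magnetic corrections decrease. It is therefore enough to work to first order in $\delta_B$, $\delta_E$ and $\lambda$.

To this order $(1+2\kappa\delta_s)^{-2}=e^{-4\kappa\delta_s}$, so each static polarization contributes

$$
\frac{T}{4\pi}\int_{m_s}^\infty d\kappa\,\kappa\log(1-e^{-2\kappa L_s})
=-\frac{T}{16\pi L_s^2}\sum_{l\ge1}\frac{1+2lm_sL_s}{l^3}\,e^{-2lm_sL_s}.\tag{23}
$$

These are the first two terms of Eq. (2).

The quartic coupling and the mass counterterm together contribute $(\lambda T/8)\int dz\,h(z)^2$. Here $h$ is $\langle\phi^2\rangle$ for Dirichlet plates, minus its bulk value. This graph has been studied in scalar field theory [16,17], and we evaluate it by the method of images. Let $g(z)=e^{-2m_D|z|}/|z|$. Outside the plates $h$ is the single-plate profile $-g/8\pi$, which does not depend on $L$. Between them,

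$$
8\pi h(z)=a-\sum_{n=-\infty}^{\infty}g(z+nL),\qquad
a=2\sum_{n\ge1}g(nL)=-\frac2L\log(1-e^{-2m_DL}).\tag{24}
$$

We regulate by setting $g=0$ for $|z|<\varepsilon$. Then $\int g\,dz=2E_1(2m_D\varepsilon)$, where $E_1$ is the exponential integral, and

$$
\int_0^Ldz\,(8\pi h)^2=La^2-4aE_1(2m_D\varepsilon)+C(0)+2\sum_{n\ge1}C(nL),
$$

with $C(w)=\int_{-\infty}^\infty dz\,g(z)g(z+w)$. The term $C(0)$ is the value at $L=\infty$ and is subtracted. For $w>0$ and $\varepsilon\to0$, partial fractions give

$$
C(w)=2g(w)\left[\log\frac w\varepsilon+E_1(4m_D\varepsilon)-e^{4m_Dw}E_1(4m_Dw)\right].\tag{25}
$$

Since $E_1(t)=-\gamma_E-\log t+O(t)$, with $\gamma_E$ Euler's constant, the dependence on $\varepsilon$ cancels. The subtracted integral equals $4\Phi(m_DL)/L$, where

$$
\Phi(y)=\log^2(1-e^{-2y})+\sum_{n\ge1}\frac1n\Big[e^{-2ny}\big(\log(ny)+\gamma_E\big)-e^{2ny}E_1(4ny)\Big].\tag{26}
$$

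Multiplying by $\lambda T/8(8\pi)^2$ gives the last term of Eq. (2) and completes its derivation.

We can check Eq. (26) in the massless limit. The Mellin transform of the square bracket with respect to $2ny$ is $\Gamma(s)[-2/s+\pi^2s/12+O(s^2)]$. Multiplying by $\zeta(1+s)(2y)^{-s}$ and taking the residue at $s=0$, we find

$$
\Phi(0)=\gamma_E^2+2\gamma_1-\frac{\pi^2}{12}\approx-0.63492,
$$

where $\gamma_1$ is the first Stieltjes constant. The same number appears in Ref. [17], whose position-dependent counterterms reverse the overall sign of the graph.

For $T\ll m$ and $m_DL\to0$, the coupling $\lambda$ is exponentially small and $\delta_B=\delta_E=\delta$. Equation (2) then reduces to Eq. (1). That result therefore describes an intermediate range of distances. At any $T>0$, only the magnetic term survives as $L\to\infty$.

For $m_DL\gg1$ we can go one step further by integrating out $\phi$. Near a plate, the operator $\phi^2\mathbf B^2$ produces an inverse permeability $1+\eta h(z)$ relative to the bulk, with $h=-g/8\pi$. For a long-wavelength tangential potential $A(z)$, the field equation makes $(1+\eta h)A'(z)$ constant on each side of the plate. Far from the plate, to first order,

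$$
A(z)\propto z+\delta_B-\eta\int_0^\infty dz'\,h(z') .
$$

The last term increases the displacement of the plate by $(\eta/8\pi)\int dz\,e^{-2m_Dz}/z$. Its short-distance divergence is absorbed by the order-$\alpha^2$ surface couplings. Those couplings are fixed at the scale $M_0$ and do not involve $m_D$, so the logarithm that remains is $\log(M_0/m_D)=\frac12\log(1/\alpha)+O(1)$. Other four-field operators containing $\mathbf B$ have at least two more derivatives, and their dependence on $m_D$ is suppressed by powers of $m_D/M_0$. Using Eq. (22), we conclude that $\mathcal F=-(\zeta(3)T/16\pi L^2)[1-4\delta_B^{\rm eff}/L+O(L^{-2})]$, with

$$
\delta_B^{\rm eff}=\frac{3\alpha}{64m}\tanh\frac m{2T}
+\frac{\alpha^2T^2}{12}\log\frac1\alpha\,\sum_r\frac{2\nu_r^2-m^2}{M_r^5}+O(\alpha^2).\tag{27}
$$

The logarithm is caused by the screened image potential, as in the Onsager–Samaras surface tension of an electrolyte [18]. Here that potential attracts thermal pairs to the plates and changes the local magnetic response. In the massless limit, with $\alpha$ evaluated at the scale $T$,

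$$
\mathcal F=-\frac{\zeta(3)T}{16\pi L^2}\left\{1-\frac1{LT}\left[\frac{3\alpha}{32}+\frac{7\zeta(3)}{6\pi^3}\,\alpha^2\log\frac1\alpha+O(\alpha^2)\right]+O(L^{-2})\right\}.\tag{28}
$$

In summary, we have extended the dimensionally reduced description of the Casimir effect in QED from $T\ll m$ to arbitrary $T/m$. The single surface coupling of the vacuum theory splits into the two lengths of Eq. (3). Together with the screening mass and the quartic coupling, they determine the free energy through relative order $e^3$. Beyond first order in $\alpha$, we have obtained the $\alpha^2\log\alpha$ term at large distance, the complete $\alpha^2/m^2$ term for $T\ll m$ at every $LT$, and the complete $\alpha^2/m^4$ term at $T=0$. We have not calculated the nonlogarithmic order-$\alpha^2$ parts of the surface couplings, which at low temperature give the odd powers of $1/m$. They require the light-by-light amplitude with one hard photon reflected from a plate.

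---

[1] H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).

[2] M. J. Sparnaay, Physica **24**, 751 (1958); S. K. Lamoreaux, Phys. Rev. Lett. **78**, 5 (1997).

[3] M. Bordag, D. Robaschik and E. Wieczorek, Ann. Phys. (N.Y.) **165**, 192 (1985).

[4] M. Bordag and J. Lindig, Phys. Rev. D **58**, 045003 (1998).

[5] M. Bordag and K. Scharnhorst, Phys. Rev. Lett. **81**, 3815 (1998).

[6] X. Kong and F. Ravndal, Phys. Rev. Lett. **79**, 545 (1997); Nucl. Phys. B **526**, 627 (1998).

[7] F. Ravndal and J. B. Thomassen, arXiv:hep-th/0101131.

[8] K. Melnikov, arXiv:hep-ph/0101228.

[9] Y. Aghababaie and C. P. Burgess, arXiv:hep-th/0304066.

[10] D. Robaschik, K. Scharnhorst and E. Wieczorek, Ann. Phys. (N.Y.) **174**, 401 (1987).

[11] J. O. Andersen, arXiv:quant-ph/0108009.

[12] B. Jancovici and L. Šamaj, arXiv:cond-mat/0407392; Europhys. Lett. **72**, 35 (2005); P. R. Buenzli and Ph. A. Martin, Phys. Rev. E **77**, 011114 (2008).

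[13] B. W. Ninham, M. Boström, C. Persson, I. Brevik, S. Y. Buhmann and B. E. Sernelius, arXiv:1409.1032; S. K. Panja and M. Boström, arXiv:2510.26312.

[14] Yu. A. Budkov and P. E. Brandyshev, arXiv:2411.12651; P. Brandyshev, M. Koniushenko and Yu. Budkov, arXiv:2610.06202.

[15] P. Ginsparg, Nucl. Phys. B **170**, 388 (1980); N. P. Landsman, Nucl. Phys. B **322**, 498 (1989); E. Braaten and A. Nieto, Phys. Rev. D **51**, 6990 (1995).

[16] R. M. Cavalcanti, C. Farina and F. A. Barone, arXiv:hep-th/0604200.

[17] S. S. Gousheh, R. Moazzemi and M. A. Valuyan, arXiv:0911.3707.

[18] L. Onsager and N. N. T. Samaras, J. Chem. Phys. **2**, 528 (1934).
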